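\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\rmg}{G^*_{\mathrm{fin}}(\sO,\sO)}
\newcommand{\krbg}[1]{G_{#1}(\sO,\sO)}
\newcommand{\rbg}{G_1(\sO,\sO)}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}

\title[Equivalence of the Rothberger and restricted Menger games]{Equivalence of the Rothberger and Restricted Menger Games for arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Crone, Fishman, Hiers, and Jackson that the Rothberger game and the restricted Menger game are equivalent on Hausdorff spaces. One lemma, about finitely many rounds of the Rothberger game, transfers the winning strategies of both players. The proof uses no separation axiom, so the theorem holds for every topological space. In particular the Rothberger and $2$-Rothberger games are always equivalent, which settles the remaining case of a problem of Aurichi, Bella, and Dias.
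\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a nonempty topological space $X$, and write $\sO$ for the set of its open covers. The {\em Rothberger game} $\rbg$ has one round for each $n\in\omega$. In round $n$, player I offers a cover $\sU_n\in\sO$ and player II selects one of its members. If the selected sets cover $X$ then II wins the run, and otherwise I does. Given $f\colon\omega\to\omega\setminus\{0\}$, the game $\krbg{f}$ differs only in that II selects a nonempty subfamily of $\sU_n$ of size at most $f(n)$. When $f$ has constant value $k$ this is the {\em $k$-Rothberger game} $\krbg{k}$. In the {\em restricted Menger game} $\rmg$, player II sets the bound for each round himself, but must do so before he sees that round's cover.

We say that a player {\em wins} a game if he has a winning strategy in it, and that two games are {\em equivalent} if each player wins either both or neither. A single set is always a legal selection, and II is free to set the bounds $f(0),f(1),\dots$ in $\rmg$. Hence, for every $f$,
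\begin{equation} \label{easy}
\begin{gathered}
\text{II wins } \rbg \Rightarrow \text{II wins } \krbg{f} \Rightarrow \text{II wins } \rmg,\\
\text{I wins } \rmg \Rightarrow \text{I wins } \krbg{f} \Rightarrow \text{I wins } \rbg.
\end{gathered}
\end{equation}

Aurichi, Bella, and Dias \cite{ABD} showed that the analogous games for countable tightness are different for different $k$, and asked whether $\rbg$ and $\krbg{2}$ are equivalent. Crone, Fishman, Hiers, and Jackson \cite{CFHJ} introduced $\rmg$ and proved that it is equivalent to $\rbg$ when $X$ is $T_2$. They asked whether this hypothesis can be removed. Theorem~\ref{mt} below is their theorem with no hypothesis on $X$.

The proof in \cite{CFHJ} treats the two players by different methods. For I it rests on Pawlikowski's theorem \cite{Paw} that I wins $\rbg$ exactly when $X$ fails to have the Rothberger property. For II it passes to the finite-open game by way of Galvin's duality theorem \cite{Gal}. There the $T_2$ axiom is used to extract finite sets of points from II's strategy, and a winning strategy is assembled by dovetailing along a tree of covers indexed by $\omega^{<\omega}$.

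The proof given here needs none of these steps and quotes no earlier result. It exchanges one round of $\rmg$ with bound $k$ for $k$ consecutive rounds of $\rbg$, and Lemma~\ref{key} justifies the exchange for both players. Two devices in the proof of the lemma are familiar. Finding a good move by assembling a cover from the failures of all the candidates is the pattern of Galvin's argument. Taking a common refinement of the covers attached to the first $n$ possible moves is a step in the proof of Pawlikowski's theorem, as presented by Szewczak and Tsaban \cite{ST}. Here all these refinements are merged into a single cover.

\section{Equivalence of the Games} \label{sec:mt}

We first spell out the rules of $\rmg$. Round $n$ consists of three moves: II announces an integer $k_n\geq 1$, then I plays $\sU_n\in\sO$, and then II selects a nonempty $\sF_n\subseteq\sU_n$ with $|\sF_n|\leq k_n$.
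\[
\begin{array}{c|ccc|ccc|c}
\text{I} & & \sU_0 & & & \sU_1 & & \cdots\\
\text{II} & k_0 & & \sF_0 & k_1 & & \sF_1 & \cdots
\end{array}
\]
The run is won by II if $\bigcup_n\sF_n$ covers $X$, and by I otherwise. Throughout this section we work in $\zfc$.

\begin{theorem} \label{mt}
On every topological space $X$, the games $\rmg$ and $\rbg$ are equivalent.
\end{theorem}

\begin{proof}
If some open cover has no countable subcover, then I wins both games by playing it in every round. So we may assume that $X$ is Lindel\"of. By \eqref{easy}, it is enough to transfer a winning strategy for I from $\rbg$ to $\rmg$, and one for II from $\rmg$ to $\rbg$.

For $k\in\omega$, call a family $\sA$ of subsets of $X$ {\em $k$-small} if for every $\sW\in\sO$, some member of $\sA$ is covered by at most $k$ members of $\sW$.

\begin{lemma} \label{key}
If $\sA$ is $k$-small, then II has a strategy for $k$ rounds of $\rbg$ which ensures that his $k$ selections cover some member of $\sA$.
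\end{lemma}

\begin{proof}[Proof of the lemma]
We use induction on $k$. A $0$-small family contains $\emptyset$, so the case $k=0$ is trivial. Let $\sA$ be $(k+1)$-small, and let $\{U_n: n\in\omega\}$ be a countable subcover of I's first move, listed with repetitions if necessary. Put
\[
\sA_n=\{A\setminus U_n : A\in\sA\}.
\]
It suffices to show that some $\sA_n$ is $k$-small, since II can then select $U_n$ and use the remaining $k$ rounds to cover a member of $\sA_n$.

Suppose that no $\sA_n$ is $k$-small, and for each $n$ choose a cover $\sV_n\in\sO$ witnessing this. Let
\[
\sW_n=\{U_n\cap V_0\cap\dots\cap V_n : V_0\in\sV_0,\dots,V_n\in\sV_n\}.
\]
The union of $\sW_n$ is $U_n$, so $\bigcup_n\sW_n$ is an open cover of $X$. As $\sA$ is $(k+1)$-small, there are $A\in\sA$ and sets $W_j\in\sW_{n_j}$, not necessarily distinct, with $A\subseteq W_0\cup\dots\cup W_k$. Number them so that $n=n_0$ is the least of the $n_j$. Then $W_0\subseteq U_n$, so
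\[
A\setminus U_n\subseteq W_1\cup\dots\cup W_k.
\]
Each of $W_1,\dots,W_k$ is contained in a member of $\sV_n$, because $n\leq n_j$. Thus at most $k$ members of $\sV_n$ cover $A\setminus U_n\in\sA_n$, contrary to the choice of $\sV_n$.
\end{proof}

Let $\sigma$ be a winning strategy for I in $\rbg$. While playing $\rmg$, player I keeps an auxiliary position $q$ of $\rbg$ consistent with $\sigma$, initially empty. Suppose II announces $k$. Call $B\subseteq X$ {\em reachable} if $q$ can be extended by $k$ rounds consistent with $\sigma$ in which II's selections cover $B$. The family of unreachable sets is not $k$-small, for otherwise the strategy of Lemma~\ref{key}, played against $\sigma$ from $q$, would cover an unreachable set. So there is a cover $\sW\in\sO$ such that every union of at most $k$ members of $\sW$ is reachable. Player I plays $\sW$. When II selects $\sF\subseteq\sW$, player I extends $q$ by $k$ rounds witnessing that $\bigcup\sF$ is reachable, and repeats the procedure. In the end every point covered in the actual run is covered in the auxiliary run. The latter follows $\sigma$ and so misses a point of $X$. Hence I wins $\rmg$.

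Now let $\tau$ be a winning strategy for II in $\rmg$. While playing $\rbg$, player II keeps an auxiliary position $p$ of $\rmg$ consistent with $\tau$, initially empty. Let $k$ be the integer that $\tau$ announces after $p$, and let $\tau(p,\sU)$ be its selection if I then plays $\sU$. This selection consists of at most $k$ members of $\sU$, so the family
\[
\Bigl\{\,\bigcup\tau(p,\sU) : \sU\in\sO\Bigr\}
\]
is $k$-small. By Lemma~\ref{key}, II can use the next $k$ rounds of $\rbg$ to cover $\bigcup\tau(p,\sU)$ for some $\sU\in\sO$. Having done so, he extends $p$ by the round $(k,\sU,\tau(p,\sU))$ for such a $\sU$, and repeats the procedure. In the end every point covered in the auxiliary run is covered in the actual run. The former follows $\tau$ and so covers $X$. Hence II wins $\rbg$.
\end{proof}

The theorem closes both chains of implications in \eqref{easy}, which gives the following.

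\begin{corollary}
On every topological space, $\krbg{f}$ is equivalent to $\rbg$ for all $f\colon\omega\to\omega\setminus\{0\}$.
\end{corollary}

Constant functions $f$ give the answer to \cite[Problem~4.5]{ABD} in full, and to the first question of \cite[Section~3]{CFHJ}.

\begin{corollary} \label{ck}
On every topological space, $\krbg{k}$ is equivalent to $\rbg$ for all $k\geq 1$.
\end{corollary}

\section{Open Questions} \label{sec:oq}

The second question of \cite[Section~3]{CFHJ} asks whether a space on which $\rbg$ and $\krbg{2}$ are inequivalent can consistently exist, with or without the axiom of choice. Corollary~\ref{ck} rules this out in $\zfc$. The proof uses choice to pick the covers $\sV_n$ and to turn the existence of good moves into strategies. We have not addressed the choiceless part of the question, which includes the following.

\begin{question}[\cite{CFHJ}]
Under $\zf$ and the axiom of determinacy, must $\rbg$ and $\krbg{2}$ be equivalent on every space?
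\end{question}

The two transfers in the proof of Theorem~\ref{mt} only compare the union of II's selections in one run with the union in another. On a Lindel\"of space they therefore work for any goal of II that depends only on this union and is preserved when the union grows. One such goal is that the union be dense; write $G_k(\sO,\mathcal{D})$ for the resulting games. Here I need not win when $X$ fails to be Lindel\"of, so the first step of the proof is unavailable, and we do not know the answer to the following.

\begin{question}
Are $G_1(\sO,\mathcal{D})$ and $G_2(\sO,\mathcal{D})$ equivalent on every space?
\end{question}

\begin{thebibliography}{9}

\bibitem{ABD}
L.~F. Aurichi, A.~Bella, and R.~R. Dias, \emph{Selective game versions of countable tightness with bounded finite selections}, arXiv:1603.09715 (2016).

\bibitem{CFHJ}
L.~Crone, L.~Fishman, N.~Hiers, and S.~Jackson, \emph{Equivalence of the Rothberger and $2$-Rothberger games for Hausdorff spaces}, arXiv:1801.02538 (2018).

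\bibitem{Gal}
F.~Galvin, \emph{Indeterminacy of point-open games}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{26} (1978), 445--449.

\bibitem{Paw}
J.~Pawlikowski, \emph{Undetermined sets of point-open games}, Fund. Math. \textbf{144} (1994), 279--285.

\bibitem{ST}
P.~Szewczak and B.~Tsaban, \emph{Conceptual proofs of the Menger and Rothberger games}, arXiv:1904.02736 (2019).

\end{thebibliography}

\end{document}
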